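\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Min}{M^{\mathrm{in}}}

\title{Tight Multi-Pass Bounds for Low-Error Distinct Elements\\ and the Cost of Repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the multi-pass space complexity of counting distinct elements with small error. For streams with at most $d$ distinct elements from a large universe, and for every $1/(2d)\le\eps\le1/\sqrt d$ and $r\le d/\log d$, a $(1\pm\eps)$-estimate in $r$ passes takes $\Theta\left(\frac dr\log\frac{2}{\eps^2d}\right)$ bits. In particular, exact counting takes $\Theta(d\log d/r)$ bits, so it is optimal to store a $1/r$ fraction of the elements in each pass. The previous lower bound for general $r$ was $\Omega(d/r)$. The standard reduction from communication complexity cannot improve on it, since any constant number of players can count the union of their sets with $O(d)$ bits.

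Our hard streams repeat elements exponentially many times, and we prove that very long streams are necessary. We give a two-pass algorithm that counts exactly, on streams of length $n$, with $O(d\sqrt{\log d\cdot\log\log n})$ bits. This is $o(d\log d)$ whenever $n\le 2^{d^{o(1)}}$. For streams of polynomial length we prove a lower bound of $\Omega(d\log\log d/r)$, which is still beyond the reach of the standard reduction. Thus repetitions, which have no effect on the answer, change the asymptotic memory needed to compute it.
\end{abstract}

\section{Introduction}
In the \emph{distinct elements} problem, an algorithm with limited memory reads a stream of elements from a universe $U$ and reports the number $F_0$ of different elements in it. The problem goes back to Flajolet and Martin~\cite{FM85}, and it is the zeroth of the frequency moments studied by Alon, Matias, and Szegedy~\cite{AMS96}. We write $d$ for a known bound on $F_0$, $n$ for a bound on the length of the stream, and $r$ for the number of passes. The algorithm must output a $(1\pm\eps)$-estimate with probability at least $2/3$. We assume $d^3\le|U|\le\mathrm{poly}(d)$; a larger universe can be hashed down to this size.

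For $\eps\ge1/\sqrt d$ the dependence on the error is well understood. One pass and $O(1/\eps^2+\log|U|)$ bits suffice~\cite{KNW10}, and $r$ passes need $\Omega(1/(r\eps^2))$ bits~\cite{Woo04,CR12}. Neither bound involves $n$. This seems natural, because an element that arrives again does not change $F_0$.

For smaller error, and in particular for exact counting, there is a logarithmic gap. The obvious algorithm splits the universe into $r$ random parts and stores the elements of one part in each pass, using $O(d\log d/r)$ bits. The reduction from Set Disjointness~\cite{AMS96} gives $\Omega(d/r)$. For a single pass the logarithm is needed~\cite{DKS12}. Green-Maimon and Zamir~\cite{GZ26} recently found its exact dependence on the error: their bound for Approximate Set Intersection implies that one pass needs $\Omega(d\log(2/(\eps^2d)))$ bits for $\eps\le1/\sqrt d$.

For several passes, the known evidence suggested that the logarithm could be removed. Two players can find the intersection of their sets with $O(d)$ bits of communication~\cite{BCK14}. By doing so in pairs, any constant number of players can compute $F_0$ with $O(d)$ bits. The bounded-round lower bound of Sa\u{g}lam and Tardos~\cite{ST13} gives only $\Omega(d\log^{(2r-1)}d)$ for constant $r$, where $\log^{(j)}$ is the $j$-times iterated logarithm. The many-player bounds of Woodruff and Zhang~\cite{WZ17} also leave the logarithm open. Moreover, Green-Maimon and Zamir turned the two-player protocol into a streaming algorithm that uses $O(n\log\log n)$ bits in two passes and $O(n\log^{(\Omega(r))}n)$ bits in $r$ passes. Their bounds are in terms of $n$, because their algorithm keeps the multiplicities. One might expect to replace $n$ by $d$ when only $F_0$ is wanted.

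Our main result shows that this is impossible. At every small error, the product of passes and memory is as large as the one-pass space complexity.

\begin{theorem}\label{thm:main}
Let $\frac1{2d}\le\eps\le\frac1{\sqrt d}$ and $1\le r\le d/\log d$. The $r$-pass space complexity of $(1\pm\eps)$-estimating $F_0$, on streams with at most $d$ distinct elements, is
\[
\Theta\left(\frac dr\log\frac{2}{\eps^2d}\right).
\]
In particular, computing $F_0$ exactly takes $\Theta(d\log d/r)$ bits. The lower bound holds for every $r\ge1$, on streams of length at most $d^d$.
\end{theorem}

The lower bound holds even if the algorithm is given its position in the stream for free, so it does not come from the cost of counting up to $n$. Still, one may ask whether the long streams are an artifact of the proof. They are not.

\begin{theorem}\label{thm:alg}
For every $n\ge d$ there is a two-pass algorithm that computes $F_0$ exactly with probability at least $0.9$, on streams of length at most $n$ with at most $d$ distinct elements, and uses
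\[
O\left(d\sqrt{\log d\cdot\log\log n}\right)
\]
bits of memory.
\end{theorem}

Hence an $\Omega(d\log d)$ lower bound for two passes requires streams of length $2^{d^{\Omega(1)}}$. To our knowledge, no constant-pass algorithm with $o(d\log d)$ bits was known even for $n=d^2$. On the other hand, polynomially many repetitions are already enough to rule out iterated-logarithm savings.

\begin{theorem}\label{thm:poly}
Let $\frac1{2d}\le\eps\le\frac1{\sqrt d}$ and $r\ge1$. Every $r$-pass algorithm that $(1\pm\eps)$-estimates $F_0$, on streams of length at most $d^3$ with at most $d$ distinct elements, uses $\Omega\left(\frac dr\log\log\frac4{\eps^2d}\right)$ bits. In particular, exact counting on such streams needs $\Omega(d\log\log d/r)$ bits.
\end{theorem}

Figure~\ref{fig:table} collects the bounds for exact counting. We do not close the gap between Theorems~\ref{thm:alg} and~\ref{thm:poly} for streams of polynomial length.

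\begin{figure}[ht]
\centering
\begin{tabular}{@{}lcc@{}}
\toprule
\textbf{Length bound} & \textbf{One pass} & \textbf{Any constant number $r\ge2$ of passes}\\
\midrule
$n=\Theta(d)$ & $\Theta(d\log d)$ & $d\log^{(\Theta(r))}d$\\
$n=d^c$, constant $c\ge3$ & $\Theta(d\log d)$ & {\boldmath $\Omega(d\log\log d)$, \ $O(d\sqrt{\log d\log\log d})$}\\
$d\le n\le2^{d^{o(1)}}$ & $\Theta(d\log d)$ & {\boldmath $o(d\log d)$}\\
$n\ge d^d$, or unrestricted & $\Theta(d\log d)$ & {\boldmath $\Theta(d\log d)$}\\
\bottomrule
\end{tabular}
\caption{Space complexity of computing $F_0$ exactly. New bounds are in bold.}
\label{fig:table}
\end{figure}

The length of the stream is known to matter when deletions are allowed. The reduction to linear sketches of Li, Nguyen, and Woodruff~\cite{LNW14} uses very long streams, and Kallaugher and Price~\cite{KP20} showed that it can fail for restricted streams. Our results concern insertions only and do not use that reduction.

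\section{Overview and Organization}
We describe the ideas of each section and the earlier work that they draw on.

\paragraph{Section~\ref{sec:lower}: Lower bounds.}
The hard stream repeats $k=\Theta(d)$ random \emph{keys} many times, and occasionally contains a new element. Suppose that the algorithm has $s$ bits per key, summed over its passes. We show that a new element goes unnoticed with probability $2^{-O(s)}$.

As in the lower bound for approximate membership~\cite{CFG78}, $s$ bits should not suffice to tell a key from a new element with smaller error. There are two obstacles to using this. First, an algorithm need not recognize the new element when it arrives. It may add every element to a checksum and find the discrepancy later. To defeat this, each key appears in runs of random length, about $N=2^{\Theta(s)}$ on average. The algorithm cannot remember all the lengths. With probability $2^{-O(s)}$, a run that stopped and a run that continued lead to the same memory state. We place the new element in the continuation of a run. If the algorithm treats it like the key, then it leaves no trace.

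The second obstacle is that one short checksum determines any key exactly from all the others. So we must control which other keys appear between the arrival of the new element and the time when it is forgotten. We give each key its own time scale, with key $i$ running $N$ times more slowly than key $i-1$. Only the keys $1,\dots,i-1$ then appear in that interval, and the chain rule shows that they reveal $O(s)$ bits about key $i$ on average. This gives Theorem~\ref{thm:main}. If all keys share one time scale, then the stream is short, and key $i$ is hidden only by the keys that stop together with it. This loses a factor of $N$ and gives Theorem~\ref{thm:poly}.

To handle many passes, we concatenate many independent \emph{windows} of this form. The states carried between passes say almost nothing about a typical window. Given the keys and the states at all window boundaries, the windows are independent. The number of unnoticed elements therefore has standard deviation at least $\sqrt d\cdot2^{-O(s)}$, which must be $O(\eps d)$.

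Our accounting of what a later state remembers about earlier coins is in the spirit of the information measure of Braverman, Garg, and Woodruff~\cite{BGW20}, which was extended to many passes in~\cite{BGL24}. Many time scales were used, in a different way, in~\cite{BGW20} and in the $F_2$ lower bound of Braverman and Zamir~\cite{BZ25}.

\paragraph{Section~\ref{sec:upper}: The matching upper bound.}
We hash into $\Theta(1/\eps^2)$ cells, count the occupied cells one range at a time, and correct for the expected number of collisions. This routine argument parallels the $F_2$ upper bound of~\cite{GZ26}.

\paragraph{Section~\ref{sec:alg}: A two-pass algorithm.}
Following~\cite{BCK14,GZ26}, we use short fingerprints and then find the few collisions among them. As in~\cite{GZ26}, we find them by sparse recovery. The new difficulty is to do so without multiplicities. We compare each element with the previous element that has the same fingerprint. The previous elements are kept in blocks, each compressed to a short syndrome as in set reconciliation~\cite{MTZ03}. A block can be decoded once most of its fingerprints have appeared again. We choose the length of its syndrome at random, from many scales, so that no fixed stream keeps many blocks just short of being decodable. The remaining members of a decoded block move to an older generation, as in generational garbage collection~\cite{LH83}.

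\paragraph{Section~\ref{sec:open}:} We summarize and state the questions that remain.

\section{Lower Bounds for Multiple Passes}\label{sec:lower}
An algorithm with $S$ bits has at most $2^S$ states. Its next state may depend on the current state, the current element, the position, the pass number, and a free random string. Its output is determined by its final state and the random string. Every pass reads the stream in the same order.

Logarithms are in base two, $I$ is mutual information, and $D$ is Kullback--Leibler divergence. We use the standard tail bound
\begin{equation}\label{eq:tail}
\Pr_{x\sim P}\left[P(x)>2^{\lambda}Q(x)\right]\le\frac{D(P\|Q)+1}{\lambda}\qquad(\lambda>0).
\end{equation}
It follows from Markov's inequality, since the negative part of $\log(P(x)/Q(x))$ has expectation at most $1$ under $P$.

\subsection{Plain and Planted Windows}
Fix integers $k\ge2$ and $s\ge1$, and let
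\[
\lambda=16(s+2),\qquad N=2^{\lambda+1}.
\]
Let $z=(z_1,\dots,z_k)\in U^k$ be the values of the keys, and fix a filler element $\bot\in U$.

\begin{definition}[Schedules]
In the \emph{nested} schedule, $q=k$ and key $i$ has level $\ell(i)=i$. In the \emph{flat} schedule, $q=1$ and $\ell(i)=1$ for every $i$. In both, the \emph{times} are $0,\dots,N^q-1$.

For key $i$, divide the times into consecutive \emph{cycles} of length $N^{\ell(i)}$. Divide each cycle into $N$ consecutive \emph{slots} of equal length, numbered $0,\dots,N-1$. Key $i$ has one \emph{turn} at the first time of each of its slots. Turns are ordered by time, and then by increasing key index. A \emph{random turn} is obtained by choosing a key uniformly and then choosing one of its turns uniformly.
\end{definition}

\begin{definition}[Windows]
Give each turn $e$ an independent coin $\xi_e$, equal to $1$ with probability $1/N$ and to $0$ otherwise. Key $i$ is \emph{awake} at its turn $e$ if all its earlier coins in the same cycle are $0$.
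\begin{itemize}
\item A \emph{plain window} has one element for each turn. At a turn $e$ of key $i$, the element is $z_i$ if the key is awake and $\xi_e=0$. Otherwise it is $\bot$.
\item For a \emph{planted window}, also draw a random turn $e$, say of key $i$, and a uniform $y\in U$. Reset to $0$ the coins of key $i$ in the cycle of $e$, up to and including $e$. Generate the window as above, except that key $i$ uses the value $y$ from turn $e$ to the end of that cycle.
\end{itemize}
\end{definition}

A planted window always contains $y$. All the other elements of either kind of window belong to $\{\bot,z_1,\dots,z_k\}$.

A \emph{machine} is a deterministic one-pass algorithm with at most $2^{ks}$ states, whose transitions may depend on the position. Fix a machine. Until the end of Section~\ref{sec:planting}, $z$ is uniform in $U^k$, the initial state $\Min$ has an \emph{arbitrary} joint distribution with $z$, and the randomness of the window is independent of $(\Min,z)$. Random variables refer to a plain window unless we say otherwise.

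\subsection{What the Machine Can Know}
Let $M_t$ be the state after all turns at times at most $t$. Let $\sigma_t\in\{0,1\}^k$ record, for each key, whether all its coins at times at most $t$ in the cycle containing $t$ are $0$. We call $C_t=(M_t,\sigma_t)$ the \emph{configuration} at time $t$. Together with $z$ and the later coins, it determines the rest of the execution. We write $\xi_{<e}$ for the coins of all turns before $e$.

\begin{lemma}[Coins are forgotten]\label{lem:forget}
Let $e$ be a random turn and let $T$ be a uniform time in its cycle. Then
\[
\E_{e,T}\ I(\xi_e\,;\,C_T\mid\Min,z,\xi_{<e})\le\frac{s+1}{N}.
\]
\end{lemma}
\begin{proof}
Fix $T$. By the chain rule, the sum of this quantity over all turns $e$ is at most the entropy of $C_T$, which is at most $ks+k$. Given $T$, the turn $e$ is uniform among $kN$ turns, namely the $N$ turns of each key in its cycle containing $T$.
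\end{proof}

Next we bound what the machine knows about the value of a key. For a turn $e$ of key $i$, define a set $J_e$ of keys as follows. In the nested schedule, $J_e=\{1,\dots,i-1\}$. In the flat schedule, $J_e$ consists of the keys $j\ne i$ all of whose coins before $e$ are $0$. The \emph{view} at $e$ is
\[
V_e=\bigl(\xi_{<e},\ \text{the state just before $e$},\ z_{J_e}\bigr).
\]
Call $e$ \emph{open} if it is not in slot $0$ and key $i$ is awake at $e$. This event is determined by $\xi_{<e}$. The definition of $J_e$ ensures the following property.
\begin{equation}\label{eq:visible}
\text{From an open turn $e$ to the end of its cycle, only keys in $J_e\cup\{i\}$ emit their values.}
\end{equation}
Indeed, in the nested schedule a key $j>i$ has turns only at the first times of cycles of key $i$. In the flat schedule there is a single cycle, so a key that has drawn a $1$ never emits its value again.

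Let $\pi_e$ be the conditional distribution of $z_i$ given $V_e$, and let $\mathcal U$ be the uniform distribution on $U$. Set
\[
h=s\ \text{ for the nested schedule},\qquad h=Ns\ \text{ for the flat schedule}.
\]

\begin{lemma}[Keys are unpredictable]\label{lem:unpred}
For a random turn $e$, we have $\E\bigl[\one\{e\text{ is open}\}\,D(\pi_e\|\mathcal U)\bigr]\le h$.
\end{lemma}
\begin{proof}
\emph{The nested schedule.} Let $e$ be a turn of key $i$ that is not in slot $0$, and let $t$ be any time in the preceding slot of key $i$. All turns after time $t$ and before $e$ belong to keys smaller than $i$. Hence $V_e$ is a function of $M_t$, $z_{<i}$, and the vector $\xi$ of all coins. Since $z_i$ is uniform and independent of $(z_{<i},\xi)$,
\[
\E\,D(\pi_e\|\mathcal U)=I(z_i;V_e)\le I(z_i;M_t\mid z_{<i},\xi).
\]
Average over $t$ in the preceding slot, and then over $e$. Different turns of a key have different preceding slots. So the expectation in the lemma is at most
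\[
\E_t\,\frac1k\sum_{i=1}^kI(z_i;M_t\mid z_{<i},\xi)=\frac1k\,\E_t\,I(z;M_t\mid\xi)\le s,
\]
where $t$ is now uniform among all times.

\emph{The flat schedule.} Fix a time $a\ge1$. Let $A$ be the set of keys that are awake at their turn at time $a$, and let $Q\subseteq A$ be those whose coin at time $a$ is $1$. Let $e$ be the turn of a key $i\in A$ at time $a$. Then
\[
J_e=A\setminus\bigl(\{i\}\cup\{j\in Q:j<i\}\bigr).
\]
The state just before $e$ is a function of $M_{a-1}$, $z_{J_e}$ and $\xi_{<e}$. For fixed coins, put $f_i=I(z_i;M_{a-1}\mid z_{J_e})$. This number depends only on $\xi_{<e}$, and it bounds $\E[D(\pi_e\|\mathcal U)\mid\xi_{<e}]$ from above. Since $\xi_e$ is independent of $\xi_{<e}$,
\[
\E\sum_{i\in A}f_i=N\cdot\E\sum_{i\in Q}f_i.
\]
For $i\in Q$ we have $J_e=(A\setminus Q)\cup\{j\in Q:j>i\}$. Applying the chain rule in decreasing order of $i$ gives, for every value of the coins,
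\[
\sum_{i\in Q}f_i=I(z_Q;M_{a-1}\mid z_{A\setminus Q})\le ks.
\]
Divide by $k$ and average over $a$.
\end{proof}

\subsection{A Planted Element Can Leave No Trace}\label{sec:planting}
Let $P_0(\cdot\mid\Min,z)$ and $P_1(\cdot\mid\Min,z)$ be the distributions of the state at the end of a plain window and of a planted window, respectively. Set
\[
\lambda'=16(h+1),\qquad \delta=2^{-\lambda-\lambda'-5}=2^{-16(s+h)-53}.
\]

\begin{lemma}\label{lem:plant}
With probability at least $1/16$ over $(\Min,z)$ and $o\sim P_0(\cdot\mid\Min,z)$,
\[
P_1(o\mid\Min,z)\ge\delta\cdot P_0(o\mid\Min,z).
\]
\end{lemma}
\begin{proof}
Draw a random turn $e$, say of key $i$, and a uniform time $T$ in its cycle. Draw $(\Min,z)$ and $\xi_{<e}$. Let $\mathcal O$ be the event that $e$ is open and $T$ is at least the time of $e$. If $e$ is in slot $a\ge1$, the two conditions are independent, and each has probability at least $1-a/N$. Therefore
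\[
\Pr[\mathcal O]\ge\frac1N\sum_{a=1}^{N-1}\left(1-\frac aN\right)^2\ge\frac14.
\]

On $\mathcal O$, we define distributions of $C_T$ by drawing the coins after $e$. Let $\mu$ be the distribution when $\xi_e=1$. For $v\in U$, let $\kappa_v$ be the distribution when $\xi_e=0$ and key $i$ uses the value $v$ from turn $e$ on. By~\eqref{eq:visible}, both $\mu$ and the family $(\kappa_v)_{v\in U}$ are determined by $(e,T,V_e)$. Draw a configuration $c\sim\mu$.

\paragraph{Step 1: A run that stopped could have continued.}
On $\mathcal O$, the distribution of $C_T$ given $(\Min,z,\xi_{<e})$ is
\[
\rho=\tfrac1N\mu+\left(1-\tfrac1N\right)\kappa_{z_i}.
\]
Under the same conditioning, the mutual information between $\xi_e$ and $C_T$ is at least $\frac1ND(\mu\|\rho)$. Lemma~\ref{lem:forget} thus gives $\E[\one_{\mathcal O}D(\mu\|\rho)]\le s+1$. By~\eqref{eq:tail},
\[
\Pr\left[\mathcal O\text{ and }\mu(c)>2^\lambda\rho(c)\right]\le\frac{s+2}\lambda=\frac1{16}.
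\]
If $\mu(c)\le2^\lambda\rho(c)$, then $\mu(c)\le\frac12\mu(c)+2^\lambda\kappa_{z_i}(c)$ by the choice of $N$. In that case $\kappa_{z_i}(c)\ge2^{-\lambda-1}\mu(c)$.

\paragraph{Step 2: It could have continued with a random value.}
By Lemma~\ref{lem:unpred} and~\eqref{eq:tail},
\[
\Pr\left[\mathcal O\text{ and }\pi_e(z_i)>2^{\lambda'}/|U|\right]\le\frac{h+1}{\lambda'}=\frac1{16}.
\]
Call $v\in U$ \emph{good} for $c$ if $\pi_e(v)\le2^{\lambda'}/|U|$ and $\kappa_v(c)\ge2^{-\lambda-1}\mu(c)$. Let $g(c)\in[0,1]$ be the $\pi_e$-measure of the good values. With probability at least $\frac14-\frac2{16}$, the event $\mathcal O$ holds and $z_i$ is good for $c$. Given $(e,T,V_e)$, the value $z_i$ has distribution $\pi_e$ and is independent of $c$. Hence
\begin{equation}\label{eq:mass}
\E[\one_{\mathcal O}\,g(c)]\ge\frac18.
\end{equation}
Also, for every configuration $c$,
\begin{equation}\label{eq:dom}
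\frac1{|U|}\sum_{v\in U}\kappa_v(c)\ \ge\sum_{v\text{ good for }c}2^{-\lambda'}\pi_e(v)\cdot2^{-\lambda-1}\mu(c)\ =\ 16\delta\,g(c)\mu(c).
\end{equation}

\paragraph{Step 3: Running to the end of the window.}
Let $R_T(o\mid c,z)$ be the probability that a plain window, continued from configuration $c$ at time $T$, ends in state $o$. For fixed $(\Min,z)$, which we omit from the notation, define
\[
P_*(o)=\E_{e,T,\xi_{<e}}\Bigl[\one_{\mathcal O}\sum_cg(c)\,\mu(c)\,R_T(o\mid c,z)\Bigr].
\]

We claim that $P_*\le P_0$. Fix the key $i$ and the time $T$, so that $e$ is uniform among the $N$ turns of one cycle. For each such $e$, consider the event that $\mathcal O$ holds and $\xi_e=1$. These events are disjoint, since each says that $e$ is the first turn of the cycle whose coin is $1$. The probability that the event for $e$ occurs and the window ends in $o$ is
\[
\frac1N\,\E_{\xi_{<e}}\Bigl[\one_{\mathcal O}\sum_c\mu(c)R_T(o\mid c,z)\Bigr].
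\]
The sum of these probabilities is at most $P_0(o)$. The claim follows by using $g\le1$ and averaging over $i$ and $T$.

We also claim that $16\delta P_*\le P_1$. Consider a planted window with turn $e$ and value $y$. If its original coins satisfy $\mathcal O$, then the reset changes no coin before $e$, and its configuration at time $T$ has distribution $\kappa_y$. In every configuration $c$ with $\mu(c)>0$, key $i$ has already drawn a $1$ in its current cycle. After such a configuration the value $y$ is never used again, so the final state has distribution $R_T(\cdot\mid c,z)$. The claim follows by averaging over $y$ and applying~\eqref{eq:dom}.

By~\eqref{eq:mass}, the total mass of $P_*$, averaged over $(\Min,z)$, is at least $1/8$. The states with $P_*(o)<P_0(o)/16$ contribute at most $1/16$ to it. The other states therefore have average $P_*$-mass, and hence average $P_0$-mass, at least $1/16$. Each of them satisfies $P_1(o)\ge16\delta P_*(o)\ge\delta P_0(o)$.
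\end{proof}

\subsection{From One Window to Many Passes}

\begin{lemma}\label{lem:global}
Let $d$ be large enough, $\frac1{2d}\le\eps\le\frac1{\sqrt d}$, $k=\lfloor d/3\rfloor$, and let $s\ge1$ be an integer. Fix either schedule, and let $n_0=k+1+10^5k^2sN^q$. Suppose that an $r$-pass algorithm with $S\le ks/r$ bits $(1\pm\eps)$-estimates $F_0$ with probability at least $0.999$ on every stream of length at most $n_0$ with at most $d$ distinct elements. Then
\[
\log\frac1{\eps^2d}\le16(s+h)+69.
\]
\end{lemma}
\begin{proof}
Let $K=10^5ks$ and $p=k/K$. Draw $z$ uniformly from $U^k$. The stream begins with $\bot,z_1,\dots,z_k$, and continues with $K$ windows that all use the same $z$. Window $w$ is planted if $B_w=1$ and plain if $B_w=0$, where $\Pr[B_w=1]=p$. Let $X_w$ denote all the randomness of window $w$, including $B_w$. The variables $z,X_1,\dots,X_K$ are independent. The stream has a fixed length, which is at most $n_0$.

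Put $B=\sum_wB_w$. By Chebyshev's inequality, $B<2k$ with probability $1-O(1/d)$. Given this, the filler, the keys and the planted values are all distinct with probability $1-O(1/d)$, because $|U|\ge d^3$. In that case $F_0=k+1+B\le d$. We can therefore fix the random string of the algorithm so that
\begin{equation}\label{eq:correct}
\Pr\bigl[\,|\text{output}-k-1-B|>\eps d\,\bigr]\le\frac1{500}.
\end{equation}

Consider the machine whose state is an $r$-tuple of states of the algorithm, and which updates the $j$-th entry by the rule of pass $j$. It has at most $2^{rS}\le2^{ks}$ states. Let $A$ be the tuple of states in which the algorithm actually begins its $r$ passes. Started from $A$, the machine reproduces all the passes at once. Let $Y_0$ be its state before the first window, and $Y_w$ its state after window $w$. The \emph{transcript}
\[
\Pi=(z,A,Y_0,\dots,Y_K)
\]
determines the output.

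\paragraph{Step 1: The windows are independent given the transcript.}
Fix an attainable transcript. With its keys $z$, a choice of $(X_1,\dots,X_K)$ produces this transcript if and only if, for every $w$, window $w$ takes the machine from $Y_{w-1}$ to $Y_w$. Necessity is clear. For sufficiency, use induction on the passes. If pass $j$ begins in the $j$-th entry of $A$, then it visits the $j$-th entries of $Y_0,\dots,Y_K$, and so pass $j+1$ begins in the next entry of $A$.

These are separate conditions on the separate windows. Hence $X_1,\dots,X_K$ are independent given $\Pi$, and
\begin{equation}\label{eq:odds}
\frac{\Pr[B_w=1\mid\Pi]}{\Pr[B_w=0\mid\Pi]}=\frac p{1-p}\,L_w,
\qquad\text{where}\quad
L_w=\frac{P_1(Y_w\mid Y_{w-1},z)}{P_0(Y_w\mid Y_{w-1},z)}.
\end{equation}
Here $P_0$ and $P_1$ refer to the transitions of the machine at the positions of window $w$. Call the window \emph{uncertain} if $\delta\le L_w\le64$.

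\paragraph{Step 2: Many windows are uncertain.}
Whether window $w$ is uncertain is determined by $(Y_{w-1},z)$ and $X_w$. Suppose first that $X_w$ were independent of $(Y_{w-1},z)$. For a plain window, Lemma~\ref{lem:plant} would give $\Pr[L_w\ge\delta]\ge1/16$, and Markov's inequality would give $\Pr[L_w>64]\le1/64$. So the window would be uncertain with probability at least $(1-p)\cdot\frac3{64}>0.046$.

The true joint distribution is close to this product distribution for most $w$. Indeed, $Y_{w-1}$ is a function of $(A,z,X_{<w})$, so
\[
\sum_{w=1}^KI(X_w;Y_{w-1},z)\le\sum_{w=1}^KI(X_w;A\mid z,X_{<w})\le ks.
\]
By Pinsker's inequality and concavity, the total variation distance between the two distributions is at most $\sqrt{ks/K}<0.004$ on average over $w$. The expected fraction of uncertain windows thus exceeds $1/32$. It follows that with probability at least $1/64$, at least $K/64$ windows are uncertain.

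\paragraph{Step 3: The count is not concentrated.}
Fix a transcript with at least $K/64$ uncertain windows. For each of them, the odds in~\eqref{eq:odds} lie in $[p\delta,1]$, so $\operatorname{Var}(B_w\mid\Pi)\ge p\delta/4$. Given this transcript, $B$ is therefore a sum of independent bits with variance
\[
\tau^2\ge\frac K{64}\cdot\frac{p\delta}4=\frac{k\delta}{256}.
\]
Such a sum takes each value with probability at most $1/\tau$. To see this, note that its characteristic function has modulus at most $\exp(-2\tau^2\sin^2(\theta/2))\le\exp(-2\tau^2\theta^2/\pi^2)$ for $|\theta|\le\pi$, and apply Fourier inversion.

An interval of radius $\eps d$ contains at most $2\eps d+1\le4\eps d$ integers. Suppose that $k\delta/256\ge(8\eps d)^2$. Then, given any such transcript, the event in~\eqref{eq:correct} has probability at least $1/2$. Its total probability is at least $1/128$, a contradiction. Hence $\delta<2^{14}\eps^2d^2/k\le2^{16}\eps^2d$. Substituting $\delta=2^{-16(s+h)-53}$ proves the lemma.
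\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:poly}]
Let $\Lambda=\log(1/(\eps^2d))$, so that $0\le\Lambda\le\log(4d)$. Consider an $r$-pass algorithm with $S$ bits.

When $\Lambda$ is bounded by a constant, both theorems claim $rS=\Omega(d)$, which is known. We recall the reduction. Chakrabarti and Regev~\cite{CR12} proved that $\Omega(m)$ bits of randomized communication are needed to decide whether two $m$-bit strings have Hamming distance at most $m/2-\sqrt m$ or at least $m/2+\sqrt m$. Take $m=\lfloor d/16\rfloor$, and let each player insert the $m$ pairs (position, bit) of their string. Then $F_0$ is $m$ plus the distance, and the estimate has error at most $2\eps m\le\sqrt m/2$. The players can simulate the algorithm with $2rS$ bits.

So assume that $\Lambda$ exceeds a large constant. Taking the median of a constant number of copies raises the success probability to $0.999$, with memory $S'=O(S)$. Let $k=\lfloor d/3\rfloor$ and $s=\lceil rS'/k\rceil$.

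For Theorem~\ref{thm:main}, suppose that $s\le\Lambda/100$, and use the nested schedule. Then $N=2^{16s+33}\le d$, so $n_0\le d^d$. Lemma~\ref{lem:global} gives $\Lambda\le32s+69$, a contradiction. Hence $s>\Lambda/100$, and $rS=\Omega(d\Lambda)$.

For Theorem~\ref{thm:poly}, suppose that $s\le(\log\Lambda)/20$, and use the flat schedule. Then $N=O(\Lambda^{0.8})$, so $n_0=O(d^2\log d)\le d^3$. Lemma~\ref{lem:global} gives $\Lambda=O(Ns)=O(\Lambda^{0.8}\log\Lambda)$, a contradiction. Hence $rS=\Omega(d\log\Lambda)$.
\end{proof}

A function from $U$ to a range of size $O(d)$ that is injective on a given set of $d$ elements can be described with $O(d)$ bits~\cite{FK84}. Finding such a \emph{perfect hash function} from a stream takes more.

\begin{corollary}
Suppose that a constant-pass algorithm, on every stream with at most $d$ distinct elements, ends with probability at least $2/3$ in a state that describes a perfect hash function for these elements. Then it uses $\Omega(d\log d)$ bits.
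\end{corollary}
\begin{proof}
One more pass, with one bit for each point of the range, computes $F_0$ exactly.
\end{proof}

\section{A Matching Upper Bound}\label{sec:upper}
We now complete the proof of Theorem~\ref{thm:main}.

\begin{lemma}
For $\frac1{2d}\le\eps\le\frac1{\sqrt d}$ and $r\le d/\log d$, there is an $r$-pass algorithm that outputs an integer $(1\pm\eps)$-estimate of $F_0$, on streams of any length with at most $d$ distinct elements, and uses $O\left(\frac dr\log\frac2{\eps^2d}\right)$ bits.
\end{lemma}
\begin{proof}
Let $m=\lceil1600/\eps^2\rceil$, and let $f:U\to[m]$ be a uniformly random function. Split $[m]$ into $r$ intervals of nearly equal length. In pass $j$, store the set of hash values seen in the $j$-th interval, and add its size to a counter. At the end, the counter holds the number $X$ of distinct hash values. Let $\varphi(a)=m(1-(1-1/m)^a)$, and output the $a\in\{0,\dots,d\}$ that minimizes $|\varphi(a)-X|$.

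\paragraph{Correctness.}
We have $\E X=\varphi(F_0)$. Resampling the hash value of one element changes $X$ by at most $1$, and changes it with probability at most $2F_0/m$. The Efron--Stein inequality gives $\operatorname{Var}X\le F_0^2/m$. So $|X-\varphi(F_0)|\le10F_0/\sqrt m$ with probability at least $0.99$. Since $\varphi(a+1)-\varphi(a)\ge1/2$ for $a\le d$, the output is then within $40F_0/\sqrt m\le\eps F_0$ of $F_0$. For $\eps=1/(2d)$ it is exact.

\paragraph{Memory cost.}
Since $d/r\ge\log d$, a Chernoff bound shows that with probability $0.99$ every interval receives $O(d/r)$ hash values. Otherwise we abort. A set of this size in an interval of length $\lceil m/r\rceil$ takes $O(\frac dr\log\frac md)$ bits.

As in~\cite{GZ26}, we avoid storing $f$ by Newman's argument~\cite{New91}. Success depends only on $f$ and on the set of elements in the stream, and there are at most $(|U|+1)^d$ such sets. By a Chernoff bound and a union bound, there is a fixed list of $O(d\log|U|)$ functions of which a $0.9$ fraction succeed on each set. We store a random index into this list, using $O(\log d)$ bits.
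\end{proof}

\section{Exact Counting in Two Passes}\label{sec:alg}
In this section we prove Theorem~\ref{thm:alg}. Let $G=\lceil\log n\rceil+1$, and note that $G\ge\log d$. If $G>d^{1/100}$, then the claimed bound is $\Omega(d\log d)$ and we can store all the elements. So assume that $G\le d^{1/100}$ and that $d$ is large.

\subsection{The Algorithm}
\paragraph{Preliminaries.}
Set
\[
J=\left\lceil\sqrt{\log d/\log G}\,\right\rceil,\qquad R=\lceil J\ln(JG)\rceil+1.
\]
Then $10\le J\le G$, and both $R$ and $(\log d)/J$ are $O(\sqrt{\log d\log G})$. Let $b$ be the largest power of two that is at most $d/G^5$, and let $b_0=b2^{-R}$. Our assumption on $G$ gives $R\le\frac15\log d$, so $b_0$ is a positive integer. We use three ingredients.

\begin{itemize}
\item \textbf{Cells.} Let $m=\lceil100d^2/b_0\rceil$, and draw $f:U\to[m]$ from a universal hash family. We call $f(x)$ the \emph{cell} of $x$. A cell is \emph{mixed} if two different stream elements have that cell. The expected number of colliding pairs is at most $b_0/200$. So with probability at least $0.99$,
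\begin{equation}\label{eq:mixed}
\text{at most $b_0$ distinct stream elements lie in mixed cells.}
\end{equation}

\item \textbf{Syndromes.} Identify $U$ with a subset of $\mathbb F_P$, for an odd prime $P=\mathrm{poly}(d)$ with $P>m$. Let $\phi(x)=(x,x^2)$. For $x\ne x'$, the difference $\phi(x')-\phi(x)$ is nonzero and determines both $x$ and $x'$. The \emph{$\theta$-syndrome} of a vector $v\in(\mathbb F_P^2)^m$ is the list of sums $\sum_{c\in[m]}c^jv_c$ for $0\le j<4\theta$. It is linear in $v$ and takes $O(\theta\log d)$ bits. Since Vandermonde matrices are invertible, it determines $v$ among the vectors with at most $2\theta$ nonzero coordinates.

\item \textbf{Thresholds.} A \emph{random threshold} is $\theta=b2^{-u}$, where $u\in\{1,\dots,R\}$ satisfies $\Pr[u\ge a]=(1-1/J)^{a-1}$ for $1\le a\le R$. Thus $b_0\le\theta\le b/2$, and $\Pr[u=R]\le1/(JG)$.
\end{itemize}

The algorithm keeps one \emph{buffer} for each \emph{generation} $0,\dots,G-1$, a collection of \emph{blocks}, and a set $W$ of elements that were found to collide. During the first pass, each cell seen so far is either in one buffer or a \emph{member} of one block. A buffer stores each of its cells together with the latest element of that cell. A block stores no element explicitly.

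As soon as a buffer holds $b$ cells, we \emph{seal} it. Its cells become the members of a new block of the same generation, which draws an independent random threshold $\theta$. The vector of the block has $\phi(x)$ in coordinate $c$ for each stored pair $(c,x)$, and zero elsewhere. We keep only the $\theta$-syndrome of this vector, and empty the buffer.

\paragraph{Pass 1: Compare consecutive elements of each cell.}
When an element $x$ with cell $c$ arrives, do the following.
\begin{enumerate}
\item If a buffer contains a pair $(c,x')$, remove it. If $x'\ne x$, add both elements to $W$.
\item If $c$ is a member of a block, remove it from the block and subtract $\phi(x)$ from coordinate $c$ of the block's vector. If the number of members now equals the block's threshold, \emph{open} the block:
\begin{itemize}
\item Recover its vector from the syndrome, and delete the block.
\item Each nonzero coordinate that is not a member has the form $\phi(x')-\phi(x'')$. Add $x'$ and $x''$ to $W$.
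\item The coordinate of each member gives the latest element of that cell. Insert these pairs, one at a time, into the buffer of the next generation.
\end{itemize}
\item Insert $(c,x)$ into the buffer of generation $0$.
\end{enumerate}
At the end of the pass, record the number $C$ of cells that were seen.

\paragraph{Pass 2: Finish the pending comparisons.}
For the first element of each cell, perform Steps 1 and 2, but do not open any block. Ignore the later elements of the cell; they are recognized by the fact that the cell is no longer stored. At the end no block has any member. Recover the vector of every block, and add the two elements given by each nonzero coordinate to $W$.

\paragraph{Output.} Return $C+|W|-|f(W)|$.

\subsection{Analysis}
\paragraph{Correctness.}
At most $n$ pairs enter generation $0$, and a block passes at most half of its $b$ cells to the next generation. So at most $n/2^g$ pairs enter generation $g$, and $G$ generations suffice.

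Assume~\eqref{eq:mixed}. In the vector of a block, the coordinate of a member is $\phi$ of its latest element. The coordinate of a former member is $\phi(x')-\phi(x'')$ for two elements of that cell, so it is zero unless the cell is mixed. Whenever we decode a block with threshold $\theta$, its vector therefore has at most $\theta+b_0\le2\theta$ nonzero coordinates, and the decoding is correct.

Every two consecutive elements of a cell are compared, either in a buffer or when a block is decoded. In the sequence of elements of a mixed cell, every value has an occurrence next to a different value. Hence $W$ is exactly the set of elements in mixed cells, $f(W)$ is the set of mixed cells, and the output is $F_0$.

It remains to bound the memory. The main point is that, at every time, the syndromes are much shorter than the blocks that they represent.

\begin{lemma}\label{lem:thresholds}
Fix the stream and $f$. With probability at least $0.99$ over the thresholds, after every element of Pass 1 the thresholds of the existing blocks sum to at most $4d/J$.
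\end{lemma}
\begin{proof}
The movement of cells between buffers and blocks depends only on the sequence of cells and on the thresholds. Fix a position $t$. Number the blocks that are sealed while the first $t$ elements are processed, in order of sealing, and let $\theta_j$ be the threshold of block $j$. Let $\ell_j$ be the number of its $b$ original cells that receive no element after it is sealed, up to position $t$. The number $\ell_j$ is determined before $\theta_j$ is drawn.

Block $j$ still exists after position $t$ exactly when $\theta_j<\ell_j$, and it then has $\ell_j$ members. Also, after its last element up to position $t$, a cell is sealed at most once in each generation. Consequently
\begin{equation}\label{eq:sums}
\sum_j\ell_j\one\{\theta_j<\ell_j\}\le d,\qquad\sum_j\ell_j\le dG,\qquad\sum_j\ell_j^2\le bdG.
\end{equation}

For a random threshold $\theta$ and any fixed $\ell\ge0$, we claim that
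\begin{equation}\label{eq:memoryless}
\E[\theta\,\one\{\theta<\ell\}]\le\frac{2\ell}J\Pr[\theta<\ell]+\frac\ell{JG}.
\end{equation}
This is trivial if $\ell\le b_0$. Otherwise, the event $\theta<\ell$ is the event $u\ge a_0$, where $a_0$ is the least $a\ge1$ with $b2^{-a}<\ell$. For $a_0\le a<R$ we have $\Pr[u=a]=\Pr[u\ge a]/J\le\Pr[\theta<\ell]/J$, and the corresponding thresholds sum to less than $2\ell$. The case $u=R$ contributes at most $\ell/(JG)$. This proves~\eqref{eq:memoryless}.

Define
\[
\Delta_j=\left(\theta_j-\frac{2\ell_j}J\right)\one\{\theta_j<\ell_j\}-\frac{\ell_j}{JG}.
\]
Given the earlier thresholds, $\Delta_j$ has mean at most $0$ by~\eqref{eq:memoryless}, and it lies in an interval of length $2\ell_j$. By Hoeffding's lemma, for every $\eta>0$ the partial products of $\exp(\eta\Delta_j-\eta^2\ell_j^2/2)$ form a supermartingale. Using~\eqref{eq:sums} and $\eta=1/(JbG)$, we get
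\[
\Pr\Bigl[\sum_j\Delta_j>\frac dJ\Bigr]\le\exp\left(-\frac d{2bGJ^2}\right)\le\exp(-G^2/2).
\]
Outside this event,~\eqref{eq:sums} gives $\sum_j\theta_j\one\{\theta_j<\ell_j\}\le\frac dJ+\frac{2d}J+\frac dJ$. A union bound over the at most $2^G$ positions completes the proof.
\end{proof}

\paragraph{Memory cost.}
Assume~\eqref{eq:mixed} and the conclusion of Lemma~\ref{lem:thresholds}. Note that $\log(d/b_0)=O(R+\log G)=O(R)$.
\begin{description}
\item[Cells.] A set of at most $d$ cells takes $O(d\log(m/d))=O(dR)$ bits.
\item[Membership.] In Pass 1 every block has at least $b_0$ members, so there are at most $d/b_0$ blocks. Naming the block or buffer of every cell takes $O(dR)$ bits.
\item[Syndromes.] Processing one element seals at most two blocks, and Pass 2 seals none. So the thresholds always sum to at most $4d/J+b$. The syndromes take $O(d\log d/J)$ bits, including the threshold and generation of each block.
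\item[Everything else.] The buffers take $O(Gb\log d)=O(d)$ bits. The set $W$, the function $f$, and the workspace for decoding one syndrome take $O(b\log d)=O(d)$ bits.
\end{description}
The total is
\[
O\left(dR+\frac{d\log d}J\right)=O\left(d\sqrt{\log d\cdot\log\log n}\right).
\]
The algorithm aborts if it would exceed this bound. It is correct with probability at least $0.98$, which proves Theorem~\ref{thm:alg}.\hfill\qed

\section{Summary and Open Problems}\label{sec:open}
For streams of unrestricted length, we determined the trade-off between passes, memory and error for distinct elements in the whole low-error range. The product of passes and memory is $\Theta(d\log(2/(\eps^2d)))$, although the two-party communication complexity is $O(d)$. We also showed that the length of the stream matters: two passes beat the one-pass bound for exact counting on all streams of length $2^{d^{o(1)}}$.

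The main remaining question is the constant-pass complexity of exact counting on streams of polynomial length. It lies between $\Omega(d\log\log d)$ and $O(d\sqrt{\log d\log\log d})$. It would also be interesting to know whether streams of length $2^{d^c}$ force $\Omega(d\log d)$ bits for every constant $c>0$. Finally, our lower bounds rely on many repetitions. They do not decide the question of Green-Maimon and Zamir~\cite{GZ26} about the exact trade-off when memory is measured in terms of the length of the stream.

\end{document}
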